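\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\bM{{\mathbf M}}
\def\bN{{\mathbf N}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bW{{\mathbf W}}
\def\bX{{\mathbf X}}
\def\bY{{\mathbf Y}}
\def\bZ{{\mathbf Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Digit frequencies of rational numbers]{Digit frequencies of rational numbers with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how rarely a block of digits can occur among the first $N$ digits of the period of a fraction $a/q$. If $N\ge \exp((\log q)^{1/2+\eps})$ then every fixed block has frequency $\gg(\log N/\log q)^{1+\eps}$, with no assumption on the factorisation of $q$. The exponent $1$ is best possible. The proof replaces bounds for exponential sums by an estimate for the entropy of sums of powers of the base.
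\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $g\ge 2$ and let $a$ and $q$ be integers with $(ag,q)=1$. The base $g$ expansion of $a/q$ has period $\ord_q(g)$, and the distribution of its digits is a classical topic, see~\cite{Kor,ShSt,Van}. Counting the occurrences of a block of digits amounts to estimating
$$
R(\cI,N)=\#\left\{0\le n<N~:~\{ag^n/q\}\in \cI\right\}, \qquad N\le \ord_q(g),
$$
for an interval $\cI\subseteq[0,1)$.

The standard tool for this problem is the exponential sum
\begin{align}
\label{eq:sums}
\sum_{0\le n<N}e(ag^n/q), \qquad e(z)=e^{2\pi i z}.
\end{align}
Korobov~\cite{Kor} bounded~\eqref{eq:sums} by $O(q^{1/2}\log q)$ for every $q$. Results for shorter sums depend on the arithmetic of $q$. When $q$ is a power of a fixed prime, Korobov~\cite{Kor} used Vinogradov's method to obtain cancellation in the range
\begin{align}
\label{eq:korobov}
N\ge \exp\left((\log q)^{2/3+\eps}\right),
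\end{align}
and Vandehey~\cite{Van} treated moduli composed of a fixed set of primes for $N\ge q^{C/\log\log q}$. When $q$ is prime, Bourgain, Glibichuk and Konyagin~\cite{BGK} obtained cancellation for $N\ge q^{\eps}$. Bourgain~\cite{Bou} extended this to composite $q$ under hypotheses on the order of $g$ modulo divisors of $q$. For general $q$, Schleischitz~\cite{Sch} showed that if a digit is missing from the expansion then the period is $O(q^{\Delta})$, where $\Delta<1$ is the dimension of the associated Cantor set.

Some hypothesis on $q$ is needed for~\eqref{eq:sums} to cancel, even when $N$ is a power of $q$. This is seen from
$$
\frac{1}{9999^2}=0.0000\,0001\,0002\,0003\,0004\dots,
$$
and from its analogues with more nines, in which a long initial segment consists mostly of zeros. The question for arbitrary $q$ is therefore how small $R(\cI,N)/N$ can be. We show that this example is essentially the worst one, in a range of $N$ which is wider than~\eqref{eq:korobov}.

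If $R(\cI,N)$ is small then a typical short combination of powers of $g$ is a frequency at which a sum like~\eqref{eq:sums} is large. There are few such frequencies, by Parseval's identity. We reach a contradiction by proving that about $(\log q/\log N)^{1+\eps}$ random powers of $g$ have a sum of almost full entropy in a suitable subgroup of $\Z/q\Z$.

Our estimate for the entropy builds on the work of Gowers, Green, Manners and Tao~\cite{GGMT} on Marton's conjecture. From it we take the passage to sums and fibres, the conditional independence which holds when neither of these helps, and the subsequent use of the Balog--Szemer\'edi--Gowers lemma. Raghavan~\cite{Rag} has adapted that method to general abelian groups. Lemma~\ref{lem:lossless} below is modelled on a theorem of Cohen and Zakharov~\cite{CoZa} for $\mathbb F_2^n$. In our setting the role of bounded torsion is played by approximate invariance under multiplication by $g$. We preserve this invariance by an argument in the spirit of Schlichting~\cite{Schl} and of Bergman and Lenstra~\cite{BeLe}.

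\section{Main Results}
\begin{theorem}
\label{thm:main}
Let $g\ge 2$ be an integer and let $0<\eps,\gamma<1/2$. Suppose that $q$ is sufficiently large in terms of $g,\eps$ and $\gamma$, that $(ag,q)=1$ and that
\begin{align}
\label{eq:range}
\exp\left((\log q)^{1/2+\eps}\right)\le N\le \ord_q(g).
\end{align}
Then for every interval $\cI\subseteq[0,1)$ of length $\gamma$ we have
$$
R(\cI,N)\gg N\left(\frac{\log N}{\log q}\right)^{1+\eps},
$$
where the implied constant depends only on $g,\eps$ and $\gamma$.
\end{theorem}

The exponent $1+\eps$ cannot be replaced by a number less than $1$. To see this, take $a=1$ and $q=(g^t-1)^2$, so that $\ord_q(g)\ge q^{1/2}$. If $n=tv+u$ with $0\le u<t$ then
$$
\{g^n/q\}\le \frac{g^u(v+1)}{g^t-1},
$$
and this is less than $1/2$ unless $t-u\ll\log N$. Hence throughout the range~\eqref{eq:range}
$$
R([1/2,1),N)\ll N\frac{\log N}{\log q}.
$$

The exponent $1/2$ in~\eqref{eq:range} cannot be replaced by a number less than $1/3$. Indeed, if $p_0,\dots,p_{r-1}$ are the first $r$ primes then the block $11$ does not occur in the expansion of
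$$
\sum_{i=0}^{r-1}\frac{g^{2i}}{g^{2rp_i}-1}.
$$
The period of this number is divisible by $p_0\cdots p_{r-1}$, while its denominator satisfies $\log q\ll r^3\log r$. We do not know the best exponent in~\eqref{eq:range}. We also stress that Theorem~\ref{thm:main} is a lower bound. It does not give cancellation in~\eqref{eq:sums} for the special moduli discussed above.

\section{Preliminary results}
We write $\cL=\log q$ and take $q$ large in terms of all fixed parameters. In this section $G$ is a cyclic group whose order divides $q$, so multiplication by $g$ permutes each subgroup of $G$. We write $U_K$ for a uniform element of a subgroup $K$, and $H$ and $I$ for Shannon entropy and mutual information. Constants may depend on $g$, and on $\eta$ and $\eps$ when these are present.

An \emph{ensemble} $\bZ=(Z\mid T)$ is a $G$-valued random variable $Z$ together with a finitely valued random variable $T$. Its \emph{members} are the conditional laws of $Z$ given $T$, taken up to translation, and we identify $\bZ$ with the resulting probability distribution on members. A random variable is an ensemble with one member. We put
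$$
h(\bZ)=H(Z\mid T), \qquad \df\bZ=\log|G|-h(\bZ).
$$
Sums of ensembles are always formed from independent copies, with the conditioning variables of all summands retained, and $n\bZ$ is the sum of $n$ copies of $\bZ$. The \emph{defect} of $\bZ$ is the total variation distance between the distributions $(Z\mid T)$ and $(gZ\mid T)$.

We define
\begin{align*}
\ell(\bX,\bY)&=h(\bX+\bY)-h(\bY), \qquad d(\bZ)=\ell(\bZ,\bZ),\\
\rho(\bX,\bY)&=\tfrac12\left(\ell(\bX,\bY)+\ell(\bY,\bX)\right),
\end{align*}
and let $\delta(\bZ)$ be the average of $d$ over the members of $\bZ$. The quantity $\ell(\bX,\bY)$ is the conditional mutual information between $X$ and $X+Y$. It is nonnegative, and it does not increase when $\bX$ is conditioned further or when an independent summand is added to $\bY$. In particular $h(n\bZ)$ is concave in $n$. If $X_1,\dots,X_k$ have any joint distribution then
\begin{align}
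\label{eq:dependent}
\ell\left((X_1+\dots+X_k\mid T),k\bY\right)\le\sum_{i=1}^{k}\ell((X_i\mid T),\bY),
\end{align}
because the left side is at most the conditional mutual information between $(X_i)_{i}$ and $(X_i+Y_i)_{i}$. If $\bY$ has defect at most $t$, then multiplying $X$ by $g^j$ changes $h(\bX+\bY)$ by at most $jt\cL$.

Since $\rho(X,Y)$ is the entropic Ruzsa distance between $X$ and $-Y$, the next lemma restates known results. See~\cite[Lemma~1.1, Propositions~1.3 and~1.4]{GMT} for the first three parts and~\cite[Lemma~A.2]{GGMT} for the last.

\begin{lemma}
\label{lem:known}
The following hold for random variables in a finite abelian group.
\begin{enumerate}
\item[(a)] We have $\rho(X,X')\le\rho(X,Y)+\rho(Y,Y')+\rho(Y',X')$, and also $\rho(X,U_K)\le\rho(X,Y)+\rho(Y,U_K)$.
\item[(b)] For any homomorphism $\pi$ we have
$$\rho(X,Y)\ge\rho(\pi X,\pi Y)+\rho((X\mid\pi X),(Y\mid\pi Y)).$$
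\item[(c)] There is an absolute constant $\eps_0>0$ such that if $\rho(X,Y)\le\eps_0$ then $\rho(Y,U_K)\le12\eps_0$ for some subgroup $K$.
\item[(d)] For any joint distribution of $X$ and $Y$ we have
$$\delta((X\mid X+Y))\le3I(X;Y)+2H(X+Y)-H(X)-H(Y).$$
\end{enumerate}
\end{lemma}

The \emph{children} of $\bZ$ are $2\bZ$ and $\bZ^*=(Z\mid Z+Z',T,T')$, where $(Z',T')$ is an independent copy of $(Z,T)$. A \emph{descendant of depth} $n$ is obtained by passing to a child $n$ times. The chain rule, and Lemma~\ref{lem:known}(b) for the addition map $G^2\to G$, give
\begin{align}
\label{eq:children}
\begin{split}
&h(2\bZ)=h(\bZ)+d(\bZ), \qquad h(\bZ^*)=h(\bZ)-d(\bZ),\\
&d(2\bZ)+d(\bZ^*)\le2d(\bZ).
\end{split}
\end{align}
Both children $\bZ'$ satisfy $\rho(\bZ,\bZ')\le 3d(\bZ)/2$.

More generally, let $\vec Z$ be a vector of $n$ independent copies of $Z$, with conditioning variables $\vec T$. Let $L_1:\Z^n\to\Z$ and $L_2:\Z^n\to\Z^k$ be linear maps such that $L_1z=1$ and $L_2z=0$ for some $z\in\Z^n$. We say that $(L_1\vec Z\mid L_2\vec Z,\vec T)$ is \emph{derived} from $\bZ$. Its \emph{complexity} is the maximum of $n$, $k$ and the absolute values of the entries of $L_1$ and $L_2$. Its defect is at most $n$ times that of $\bZ$. Children are derived ensembles, and derivations may be composed.

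We use two ways of \emph{reducing} an ensemble by a subgroup $K$. To each we attach a price, a size $\nu$ and a cost $c$, as follows.
$$
\begin{array}{c|c|c|c|c}
\text{type}&\text{reduction of }\bZ&\text{price}&\nu(\bZ)&c(\bW,\bP)\\ \hline
\text{I}&(Z\bmod K\mid T)\text{ on }G/K&\log|K|&h(\bZ)&\ell(\bP,\bW)\\
\text{II}&(Z\mid Z\bmod K,T)\text{ on }K&\log[G:K]&\df\bZ&\ell(\bW,\bP)
\end{array}
$$
In type II each member is translated into $K$. Reductions of the same type may be composed, and their prices add. In both types $d(\bZ)\le\nu(\bZ)$ and
\begin{align}
\label{eq:cnu}
\nu(\bP)\le c(\bW,\bP)+\nu(\bW),
\end{align}
with equality when $\nu(\bW)=0$.

\begin{lemma}
\label{lem:reduce}
A reduction of either type does not increase $\nu$, $c$ or the defect, and it multiplies $\delta$ by at most $3$. If $\rho(\bZ,U_K)\le t$ then the reduction of $\bZ$ by $K$ has size at most $2t$ and price at most $\nu(\bZ)+2t$.
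\end{lemma}
\begin{proof}
The claims for $\nu$ and the defect are immediate. In type I the claim for $c$ is the data processing inequality. In type II it follows from
\begin{align}
\label{eq:split}
H(W+P)\ge H(P\bmod K)+H(W+P\mid W\bmod K,P\bmod K),
\end{align}
which holds for independent $W$ and $P$. By Lemma~\ref{lem:known}(b), reducing a single member does not increase $d$, and by Lemma~\ref{lem:known}(a) we have $\delta\le3d$ for every ensemble. This gives the claim for $\delta$. Finally, the size of the reduction is $\ell(\bZ,U_K)$ in type I and $\ell(U_K,\bZ)$ in type II, and these two numbers differ by $h(\bZ)-\log|K|$.
\end{proof}

The next lemma converts an ensemble whose members have small doubling into an ensemble with small $d$.

\begin{lemma}
\label{lem:median}
Let $\bP$ have defect at most $t$, where $0<t\le\cL^{-3}$. For a $G$-valued random variable $W$ put
$$
f_\theta(W)=\theta\ell(\bP,W)+(1-\theta)\ell(W,\bP)=h(W+\bP)-\theta H(W)-(1-\theta)h(\bP).
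$$
Let $\theta<\theta'$ and let $W$ and $W^+$ minimise $f_\theta$ and $f_{\theta'}$ respectively. Then there is an ensemble $\bW$ of defect at most $\cL^3t$, all of whose members have the form $g^jW$, such that
$$
d(\bW)\le H(W^+)-H(W)+\frac{\delta(\bP)+2/\cL}{\theta'-\theta}.
$$
\end{lemma}
\begin{proof}
Let $W_1,W_2,P,P'$ be independent, with $P$ and $P'$ copies of the same member of $\bP$. By the chain rule
\begin{align*}
&H(W_1+P)+H(W_2+P')\\
&\qquad\ge H(W_1+W_2+P+P')+H(W_1+P\mid W_1+W_2,P+P')\\
&\qquad\ge H(W_1+W_2+P)+H(W_1+P\mid W_1+W_2)-I(P;P+P').
\end{align*}
Here $I(P;P+P')=d(P)$. We average over the members of $\bP$ and use $H(W_1)+H(W_2)=H(W_1+W_2)+H(W_1\mid W_1+W_2)$. Since $f_\theta\ge f_\theta(W)$ at every conditional law of $W_1$, this gives
$$
f_\theta(W_1+W_2)+f_\theta(W)\le f_\theta(W_1)+f_\theta(W_2)+\delta(\bP).
$$
Let $\bW=(g^jW\mid j)$, with $j$ uniform on $0\le j<\lfloor t^{-1}\cL^{-2}\rfloor$. Its defect is at most $\cL^3t$, and $f_\theta\le f_\theta(W)+1/\cL$ at each member. So the sum $Z$ of any two independent members satisfies $f_\theta(Z)\le f_\theta(W^+)+\delta(\bP)+2/\cL$. Subtracting the inequality $f_{\theta'}(Z)\ge f_{\theta'}(W^+)$, we get
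$$
(\theta'-\theta)(H(Z)-H(W^+))\le\delta(\bP)+2/\cL,
$$
and the result follows on averaging over $Z$.
\end{proof}

We now construct ensembles to which Lemma~\ref{lem:median} can be applied.

\begin{lemma}
\label{lem:construct}
Let $0<\eta<1$ and let $m$ be a sufficiently large integer. There are $0<\xi<1/2$ and $n_0$, depending on $g,\eta$ and $m$, with the following property. Let $\bZ$ have defect at most $\cL^{-4}$ and suppose $D=d(\bZ)\ge\eps_0$. Let $|\lambda|\le1-\eta$, put
$$
\psi(x)=D+\lambda(x-h(\bZ)),
$$
and let $\Psi$ be a primitive of $1/\psi$ on the set where $\psi>0$. Suppose that every descendant $\bZ'$ of depth at most $n_0$ satisfies
\begin{align}
\label{eq:stable}
d(\bZ')\ge\psi(h(\bZ'))-\xi D.
\end{align}
Then there are descendants $\bM,\bN$ of depth at most $n_0$ and an ensemble $\bP$, derived from $\bZ$ with complexity $O_m(1)$, such that $E=\psi(h(\bP))$ satisfies $E\asymp_m D$,
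$$
\delta(\bP)\ll\frac{E\log m}{m},\qquad \ell(\bP,\bN)\le\frac{E}{10},\qquad\ell(\bM,\bP)\le\frac{E}{10},
$$
and the values of $\Psi$ at $h(\bM),h(\bN)$ and $h(\bP)$ differ by $O(\log m)$.
\end{lemma}
\begin{proof}
We use $\approx$ and $\lesssim$ for relations which hold up to $O_m(\xi+1/\cL)D$. These errors are negligible once $\xi$ is small in terms of $m$.

By~\eqref{eq:children}, the values of $d-\psi\circ h$ at two children have a sum at most twice the value at their parent. With~\eqref{eq:stable} and induction this gives $d(\bZ')\approx\psi(h(\bZ'))$ for all descendants of depth at most $n_0$. Hence passing to a child acts on $h$, up to negligible errors, by one of the maps
$$
A(x)=x+\psi(x),\qquad B(x)=x-\psi(x).
$$
These maps commute, multiply $\psi$ by $1+\lambda$ and $1-\lambda$, and change $\Psi$ by $O(1)$.

Let $w=2^m$, $x=A^w(h(\bZ))$ and $D_0=\psi(x)$. Take independent copies $Z_\omega$ of $Z$ for $\omega\in\{0,1\}^w$. We condition throughout on their conditioning variables, and we put
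$$
S=\sum_\omega Z_\omega,\qquad R_i=\sum_{\omega_i=1}Z_\omega \quad (1\le i\le w).
$$
We have $H(R_i\mid S)=h((2^{w-1}\bZ)^*)$. If we condition instead on all the sums $Z_\omega+Z_{\omega'}$, where $\omega$ and $\omega'$ differ exactly in coordinate $i$, then the entropy of $R_i$ becomes $h(2^{w-1}\bZ^*)$. Since $A$ and $B$ commute, both entropies are $\approx BA^{-1}(x)$. The sums $Z_\omega+Z_{\omega'}$ determine $S$ and all $R_j$ with $j\ne i$, and so
\begin{align}
\label{eq:indep}
I(R_i;(R_j)_{j\ne i}\mid S)\approx0.
\end{align}
For $0\le b\le m$ let
$$
V_b=R_1+\dots+R_{2^b},\qquad e_b=H(V_b\mid S).
$$
By~\eqref{eq:indep} we have $e_0\lesssim e_b\lesssim e_{b+1}$.

We next bound $e_b$ from above. Let $k$ be the least power of $2$ with $k\ge g(m+1)$. The coefficient of each $Z_\omega$ in $V_b$ lies between $0$ and $2^m$. Writing these coefficients in base $g$, we express $V_b$ as a sum of $k$ terms, each equal to $g^j$ times a subset sum of the $Z_\omega$ for some $j\le m$. Let $\bN=k2^{w+y}\bZ$. By~\eqref{eq:dependent}, the bound on the defect and concavity,
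\begin{align}
\label{eq:hide}
\ell((V_b\mid S),\bN)\lesssim k\,\ell(2^w\bZ,2^{w+y}\bZ)\le k2^{1-y}d(2^{w+y-1}\bZ)\approx\Lambda,
\end{align}
where
$$
\Lambda=k\left(\frac{1+\lambda}{2}\right)^{y-1}D_0.
$$
We have $\psi(e_0)\gg D_0$ and $\psi(h(\bN))\approx(1+\lambda)^{y+\log_2k}D_0$. We may therefore choose $y\ll\log m$ so that both of these exceed $40\Lambda$. As $e_0\lesssim e_b\lesssim h(\bN)+\Lambda$, it follows that
$$
\psi(e_b)\ge30\Lambda,\qquad\Psi(e_b)=\Psi(x)+O(\log m)\qquad(0\le b\le m).
$$
By the pigeonhole principle some $b<m$ satisfies
$$
e_{b+1}-e_b\le C\psi(e_b)\frac{\log m}{m},
$$
with $C$ independent of $m$. We take $\bP=(V_b\mid V_{b+1},S)$. This is derived from $\bZ$, as we see by placing the entries $1$ and $-1$ at the unit vectors $\omega$ supported at $1$ and $2^b+1$. Given $S$, the variables $V_b$ and $V_{b+1}-V_b$ both have entropy $e_b$, and their mutual information is negligible. Hence $h(\bP)\approx2e_b-e_{b+1}$, so that $E=\psi(e_b)(1+O(m^{-1}\log m))$. The bound for $\delta(\bP)$ now follows from Lemma~\ref{lem:known}(d), and the bound for $\ell(\bP,\bN)$ follows from~\eqref{eq:hide}.

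Finally let $\bM=(2^{w-1-z}\bZ)^*$. For independent pairs of copies $Y,Y'$ and $R,R'$ we have
$$
I(Y;Y+R\mid Y+Y',R+R')\le I(Y,Y';Y+R,Y'+R')=2\ell(Y,R).
$$
Combining this with~\eqref{eq:indep} and concavity gives
$$
\ell(\bM,(V_b\mid S))\lesssim\ell(\bM,(R_1\mid S))\le2\ell(2^{w-1-z}\bZ,2^{w-1}\bZ)\ll2^{-z}D_0.
$$
Also $\ell(\bM,\bP)\le\ell(\bM,(V_b\mid S))+e_b-h(\bP)$. Since $E\ge m^{-O(1)}D_0$, some $z\ll\log m$ gives $\ell(\bM,\bP)\le E/10$. The claim about $\Psi$ holds because $y,z$ and $\log k$ are $O(\log m)$.
\end{proof}

\begin{lemma}
\label{lem:subgroup}
If $\bZ$ has defect at most $\exp(-\cL^{1/5})$ then some subgroup $K$ satisfies
$$\rho(\bZ,U_K)\ll d(\bZ)+1.$$
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:construct} with $\eta=1/2$, $\lambda=0$ and a large constant $m$. Suppose that $D=d(\bZ)\ge\eps_0$ and that $\bZ$ has defect at most $t\le\cL^{-4}$. We claim that there is an ensemble $\bZ'$ of defect at most $\cL^4t$ such that, for all $K$,
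\begin{align}
\label{eq:descent}
d(\bZ')\le(1-\xi)D,\qquad\rho(\bZ,U_K)\le\rho(\bZ',U_K)+O_m(D).
\end{align}
By Lemma~\ref{lem:known}(a), the second inequality holds for every descendant of depth at most $n_0$. So the claim holds if~\eqref{eq:stable} fails.

Otherwise we obtain $\bP$ and $\bN$ with $E=D$ and $\rho(\bP,\bN)\ll D\log m$. Testing $f_\theta$ at the members of $\bN$, we see that for $1/4\le\theta\le3/4$ each minimiser $W$ satisfies $\rho(W,\bP)\ll D\log m$. In particular $H(W)=h(\bP)+O(D\log m)$. We cut $[1/4,3/4]$ into $\lceil m^{1/2}\rceil$ equal intervals. For one of them, Lemma~\ref{lem:median} gives
$$
d(\bW)\ll Dm^{-1/2}\log m.
$$
This is at most $D/2$ when $m$ is large. Since $\rho(\bW,U_K)=\rho(W,U_K)$, we get~\eqref{eq:descent} with $\bZ'=\bW$ by passing from $\bZ$ to $\bN$, then to $\bP$ and then to $W$.

After $O(\log\cL)$ applications of the claim we reach an ensemble $\bZ'$ with $d(\bZ')<\eps_0$. The defects stay below $\cL^{-4}$, and the errors in~\eqref{eq:descent} add up to $O(d(\bZ))$. Some member $Y$ of $\bZ'$ has $\rho(\bZ',Y)<\eps_0$, and Lemma~\ref{lem:known}(c) gives $K$ with $\rho(\bZ',U_K)\le13\eps_0$.
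\end{proof}

\begin{lemma}
\label{lem:lossless}
For each $0<\eta<1$ there is a constant $C\ge1$ such that the following holds for either type of reduction. Every ensemble $\bY$ of defect at most $\exp(-\cL^{1/4})$ has a reduction $\bY'$ of price at most $C\nu(\bY)$ with
$$
d(\bY')\ge\nu(\bY')-\eta\nu(\bY)-C.
$$
\end{lemma}
\begin{proof}
We may suppose that $\nu_0=\nu(\bY)$ exceeds any given constant. Let $C_1$ be a large constant, to be chosen at the end of the proof.

We first choose $\bY'$. For a linear map $L:\Z^n\to\Z^k$ define
$$
\nu_L(\bY)=H(L\vec Y\mid\vec T)\quad\text{or}\quad\nu_L(\bY)=\log|\ker L|-H(\vec Y\mid L\vec Y,\vec T)
$$
in types I and II respectively, where the kernel is taken in $G^n$. Then $0\le\nu_L(\bY)\le n\nu(\bY)$. Reduction by $K$ lowers $\nu_L$ by the nonnegative amount
$$
H(L\vec Y\mid L\vec Y\bmod K,\vec T)\quad\text{or}\quad\log|\Gamma|-H(\vec Y\bmod K\mid L\vec Y,\vec T),
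$$
where $\Gamma$ is the image of $\ker L$ in $(G/K)^n$. Consider a derived ensemble $\bQ=(L_1\vec Y\mid L_2\vec Y,\vec T)$. Reducing $\bQ$ by $K$ lowers $\nu(\bQ)$ by
$$
H(L_1\vec Y\mid L_1\vec Y\bmod K,L_2\vec Y,\vec T)
$$
in type I, and by
$$
\log[G:K]-H(L_1\vec Y\bmod K\mid L_2\vec Y,\vec T)
$$
in type II. The former is at most the decrease in $\nu_{(L_1,L_2)}$. The latter is at most the decrease in $\nu_{L_2}$, because $L_1$ maps the group $\Gamma$ attached to $L_2$ onto $G/K$.

Let $\Pi$ be the sum of $\nu_L$ over all $L$ whose dimensions and entries are at most $C_1+1$ in absolute value. Let $\bY'$ be a reduction of $\bY$ which minimises $\Pi(\bY')+C_1^{-2}\cdot(\text{price})$. Its price is $O_{C_1}(\nu_0)$. By minimality and the previous paragraph, it has the following property.
\begin{enumerate}
\item[$(*)$] If $\bQ$ is derived from $\bY'$ with complexity at most $C_1$, then no reduction of price at most $C_1\nu_0$ lowers $\nu(\bQ)$ by more than $\nu_0/C_1$.
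\end{enumerate}
No implied constant in the rest of the proof depends on $C_1$.

Suppose the conclusion fails. Then $\nu(\bY')>\eta\nu_0$ and $d(\bY')<(1-\eta)\nu(\bY')$. By Lemmas~\ref{lem:reduce} and~\ref{lem:subgroup} there is $c_0>0$, depending only on $g$, such that an ensemble of large size and small defect with $d<c_0\nu$ has a reduction of price at most $2\nu$ which halves its size. So by $(*)$ we have $d\ge c_0\nu$ for every descendant of $\bY'$ of bounded depth and size $\gg\nu_0$.

Let $m$ be a large constant and let $\xi,n_0$ be as in Lemma~\ref{lem:construct}. Starting with $\bZ=\bY'$, put $\beta=d(\bZ)/\nu(\bZ)$. Take $\lambda=\beta$ in type I and $\lambda=-\beta$ in type II, so that $\psi\circ h=\beta\nu$. If~\eqref{eq:stable} fails for some $\bZ'$ then
$$
\xi c_0\nu(\bZ)\le\nu(\bZ')\le2^{n_0}\nu(\bZ),\qquad\frac{d(\bZ')}{\nu(\bZ')}\le\beta-\xi c_02^{-n_0},
$$
and we replace $\bZ$ by $\bZ'$. This can happen only $O_m(1)$ times, after which Lemma~\ref{lem:construct} applies. It gives $\bP$, derived from $\bY'$ with complexity $O_m(1)$, such that
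$$
p=\nu(\bP)\asymp_m\nu_0,\qquad\delta(\bP)\ll p\frac{\log m}{m}.
$$
It also gives an ensemble $\bW_0$, equal to $\bN$ in type I and to $\bM$ in type II, with $c(\bW_0,\bP)\le p/10$ and $\nu(\bW_0)\le m^{O(1)}p$. For the last bound we have used $(\log\psi)'=\lambda\Psi'$. Choose $i_0\ll\log m$ with $2^{-i_0}\nu(\bW_0)\le p/10$.

Let $\bP_1$ be any reduction of $\bP$ with $\nu(\bP_1)\ge p/2$. For $0<\tau\le1$ put
$$
\mu(\tau)=\min_W\left(c(W,\bP_1)+\tau\nu(W)\right),
$$
and let $y(\tau)$ be the size of a minimiser. The function $y$ is nonincreasing, and
$$
\tau y(\tau)\le\mu(\tau)\le p,\qquad\mu(2\tau)\le\mu(\tau)+\tau y(\tau).
$$
Reducing $\bW_0$ shows that $\mu(2^{-i_0})\le p/5$, while $\mu(1)\ge p/2$ by~\eqref{eq:cnu}. So there is $\tau_1=2^{-i}$ with $1\le i\le i_0$ such that
$$
\frac{p}{\log m}\ll\tau y(\tau)\le p\qquad(\tau_1/2\le\tau\le\tau_1).
$$
We cut this range into $\lceil m^{1/2}\rceil$ equal intervals and choose one on which $y$ varies by $O(p/(\tau_1m^{1/2}))$. Up to an additive constant, the function being minimised is the function $f_\theta$ attached to $\bP_1$, with $\theta=1-\tau$ in type I and $\theta=\tau$ in type II. By Lemmas~\ref{lem:median} and~\ref{lem:subgroup}, the minimiser $W$ at one endpoint $\tau$ of our interval satisfies
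$$
\rho(W,U_K)\ll\frac{p\log m}{\tau_1m^{1/2}}
$$
for some $K$. We reduce both $\bP_1$ and $W$ by $K$. By Lemma~\ref{lem:reduce} the price is $O_m(p)$, and $\mu(\tau)$ falls by at least
$$
\tau y(\tau)-O(pm^{-1/2}\log m)\gg\frac{p}{\log m},
$$
provided $m$ is large.

The possible values of $\tau$ form a fixed set of $O_m(1)$ points, and at each of them $\mu$ lies in $[0,p]$ and never increases under reduction. Starting from $\bP_1=\bP$, the above step can therefore be repeated only $O_m(1)$ times. Hence some reduction of price $O_m(p)$ lowers the size of $\bP$ below $p/2$. This contradicts $(*)$ when $C_1$ is large.
\end{proof}

\begin{lemma}
\label{lem:fill}
Let $\eps>0$ and $1/\cL\le\sigma\le1/2$. Let $\bX$ have defect at most $\exp(-\cL^{1/3})$, and suppose that
$$
h(\bX\bmod K)\ge\sigma\log[G:K]-1
$$
for every subgroup $K$. Then there is $s\ll\sigma^{-1-\eps}$ with
$$
\df(s\bX)\le\frac{\sigma\cL}{100}+O(1/\sigma).
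$$
\end{lemma}
\begin{proof}
Let $\eta$ be small in terms of $\eps$ and let $C$ be as in Lemma~\ref{lem:lossless}. We say that $\bY$ is \emph{$(\alpha,b)$-spread} if
$$
h(\bY\bmod K)\ge\alpha(\log[G:K]-b)\qquad\text{for all }K.
$$
Thus $\bX$ is $(\sigma,1/\sigma)$-spread. We double the number of summands repeatedly, in three stages. All defects remain below $\exp(-\cL^{1/4})$. In the first two stages we work in an arbitrary quotient $G'$ of $G$, and write $x=\log|G'|-b$ and $h$ for the entropy of $\bY$ in $G'$.

Suppose first that $\bY$ is $(\alpha,b)$-spread with $\alpha\le\eta/(4C)$. If $h<2\alpha x$ then Lemma~\ref{lem:lossless} in type I shows that the entropy of $2\bY$ in $G'$ is at least
$$
2\alpha(x-Ch)-\eta h-C\ge(2-3\eta)\alpha x-C.
$$
The last bound is trivial if $h\ge2\alpha x$. So $2\bY$ is $((2-3\eta)\alpha,b+C/\alpha)$-spread. We reach $\alpha>\eta/(4C)$ and $b\ll1/\sigma$ with $O(\sigma^{-1-\eps/2})$ summands.

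Suppose next that $\eta/(4C)<\alpha<1$, and let $d$ be the value of $d(\bY)$ in $G'$. By Lemmas~\ref{lem:reduce} and~\ref{lem:subgroup} there is a subgroup $K$ of $G'$ with
$$
\alpha(x-\log|K|)\le O(d+1),\qquad\log|K|\le h+O(d+1).
$$
Hence $d\ge c_1(x-h)-1$ for a constant $0<c_1<1$. It follows that $2\bY$ is $(\alpha+c_1(1-\alpha),b+O(1))$-spread. After $O(1)$ doublings we have $1-\alpha\le\eta/C$, and further doublings preserve this.

Finally, let $K$ be the subgroup of $G$ given by Lemma~\ref{lem:lossless} in type II. By~\eqref{eq:split},
\begin{align*}
\df(2\bY)&\le\df(\bY\bmod K)+\eta\df\bY+C\\
&\le(1-\alpha)\log[G:K]+b+\eta\df\bY+C\le2\eta\df\bY+b+C.
\end{align*}
After $i$ more doublings the deficiency is at most $(2\eta)^i\cL+O(1/\sigma)$. We can make $(2\eta)^i\le\sigma/100$ with $2^i\ll\sigma^{-\eps/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Constants may now depend on $g,\eps$ and $\gamma$. We put
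$$
M=\frac{\cL}{\log N},\qquad\sigma=\frac{1}{10M},\qquad V=\lfloor N^{1/2}\rfloor,
$$
and let $\cE$ be the set counted by $R(\cI,N)$. We fix a real trigonometric polynomial
$$
\varphi(x)=\sum_{0<|j|\le J}c_je(jx),\qquad\sum_j|c_j|=B,
$$
with $\varphi\ge1$ outside $\cI$, where $J$ and $B\ge1$ depend only on $\gamma$.

Choose $t_0\ge1$ to maximise $\sigma\log(q,g^{t}-1)-\log t$ over positive integers $t$. The maximum is nonnegative, so $t_0\le N^{1/10}$. Write
$$
q_1=(q,g^{t_0}-1),\qquad q=q_1q_2,\qquad G=q_1\Z/q\Z.
$$
By maximality
\begin{align}
\label{eq:orders}
\ord_{q_1f}(g^{t_0})\ge f^{\sigma}\qquad\text{for all }f\mid q_2.
\end{align}

We first treat the case $\ord_{q_2}(g^{t_0})<N^{1/10}$. Then there is $t\le N^{1/5}$ such that $z=g^t-1$ is divisible by both $q_1$ and $q_2$. Hence $q\mid z^2$ and
$$
g^{n+tv}\equiv g^n+vzg^n\pmod q.
$$
The additive order of $z$ modulo $q$ equals $\ord_q(g^t)\ge N^{4/5}$, so $y=J!\,az/q$ is not an integer. Among any $O(\cL)$ consecutive integers, with a suitable constant, there is an $n$ with $\|g^ny\|\ge1/(2g)$. This inequality forces $\|g^{n'}y\|\ge N^{-1/2}$ for the $\gg\log N$ integers $n'$ immediately preceding $n$. There are therefore $\gg N/M$ integers $0\le n<N/2$ such that
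$$
\|jazg^n/q\|\gg N^{-1/2}\qquad(0<|j|\le J).
$$
For each of these, the mean of $\varphi(ag^{n+tv}/q)$ over $0\le v<N/(2t)$ is $O(N^{-3/10})$. So a proportion $\gg1$ of the numbers $n+tv$ lie in $\cE$. Counting the pairs $(n,v)$ gives $\#\cE\gg N/M$, which is enough.

From now on we assume that
\begin{align}
\label{eq:long}
\ord_{q_2}(g^{t_0})\ge N^{1/10}.
\end{align}
Let $u,v$ be independent and uniform on $\{0,\dots,V-1\}$, and consider the ensemble
$$
\bX=\left(g^u(g^{t_0v}-1)\mid u\right)
$$
on $G$. Its defect is at most $1/V$. By~\eqref{eq:orders}, its entropy modulo the subgroup of index $f$ is at least $\sigma\log f-\log2$. Lemma~\ref{lem:fill} gives $s\ll M^{1+\eps/2}$ with
\begin{align}
\label{eq:upper}
\df(s\bX)\le\frac{\log N}{1000}+O(M).
\end{align}
With a large constant $C_2$ we define
$$
A=\lceil2/\eps\rceil,\qquad k=\lceil C_2M^{1/A}\rceil,\qquad r=sk,\qquad r_0=\lceil4Br\rceil.
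$$
Then $r_0\ll M^{1+\eps}$, which is $o(\log N)$ by~\eqref{eq:range}. It suffices to obtain a contradiction from
\begin{align}
\label{eq:assume}
\#\cE\le\beta N,\qquad\beta=\frac{1}{32Br_0}.
\end{align}

We begin by removing the effect of the set $\cE$. Let $n=u+t_0v$ with $u,v$ as above, and let $h$ be independent and uniform on $\{t_0v':0\le v'<V\}$. Averaging over $0\le n'<N/2$ and replacing $a$ by a suitable $ag^{n'}$, we may assume that $\{ag^{n+h}/q\}\in\cI$ with probability at most $2\beta$. Call $h$ \emph{good} if the conditional probability of this event is at most $4\beta$, so that at least half of all $h$ are good. Let $\omega=\max(1,|\varphi|)$. For independent copies $n_1,\dots,n_{r_0}$ of $n$ put
\begin{align*}
Q&=\E_h1_{\text{good}}(h)\prod_{i\le r_0}\varphi(ag^{n_i+h}/q),\\
\Omega&=\E_h1_{\text{good}}(h)\prod_{i\le r_0}\omega(ag^{n_i+h}/q).
\end{align*}
We have $Q\le\Omega$ and $\Omega\ge1/2$. Since $\varphi=\omega$ outside $\cI$, we also have
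$$
\E Q\ge(1-8B\beta)^{r_0}\E\Omega\ge\tfrac34\E\Omega.
$$
Hence $Q\ge\Omega/2\ge1/4$ with probability at least $1/2$ under the law with density $\Omega/\E\Omega$. This law is a mixture of product measures indexed by $h$, and so the same is true under one of these products.

Each factor of this product has density at least $1/B$ with respect to the uniform law of $(u_i,v_i)$. We may therefore sample from it by marking each index independently with probability $1/B$, and giving the marked indices the uniform law. By Chebyshev's inequality, fewer than $r$ indices are marked with probability at most $1/6$. We now fix suitable marks, and suitable values of all variables other than $r$ marked ones. This produces a fixed function $w$ with $|w|\le B^{r_0}$ such that, for independent uniform pairs $(u_1,v_1),\dots,(u_r,v_r)$, the inequality
\begin{align}
\label{eq:biased}
\E_hw(h)\prod_{i\le r}\varphi(ag^{n_i+h}/q)\ge\frac14
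\end{align}
holds with probability at least $1/3$.

Let
$$
\cB=\left\{b\in\Z/q\Z~:~\left|\E_hw(h)e(abg^h/q)\right|\ge B^{-r}/4\right\}.
$$
By Parseval's identity and~\eqref{eq:long}, the set $\cB$ has density at most $e^{O(r)}N^{-1/10}$ in every coset of $G$. If~\eqref{eq:biased} holds then, on expanding the product, we find $j_1,\dots,j_r$ with $0<|j_i|\le J$ and
$$
j_1g^{n_1}+\dots+j_rg^{n_r}\in\cB.
$$
Let $(j_1,\dots,j_r)$ be chosen uniformly among all vectors with this property, and let it be $(1,\dots,1)$ if there is none. The triples $(u_i,v_i,j_i)$ are then exchangeable.

Until further notice, all entropies are conditional on the $u_i$ and the $j_i$. Put
$$
X_i=g^{u_i}(g^{t_0v_i}-1)\in G,\qquad\kappa=r\log(2J).
$$
The $v_i$ are independent before we condition on the $j_i$, which take at most $e^\kappa$ values. So for functions of disjoint sets of the $v_i$, the sum of the entropies exceeds the joint entropy by at most $\kappa$. The sets and functions may depend on the $u_i$ and $j_i$. In particular, adding such a function to another lowers the entropy by at most $\kappa$.

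We split the indices into $k$ blocks of length $s$ and let $Y_b$ be the sum of $j_iX_i$ over block $b$. Define
$$
F(t)=H(Y_1+\dots+Y_t),\qquad\Delta(t)=\log|G|-F(t).
$$
By exchangeability, any $t$ blocks give the same entropy. With probability at least $1/3$, the sum $Y_1+\dots+Y_k$ lies in $\cB-\sum j_ig^{u_i}$. Hence
$$
\Delta(k)\ge\frac{\log N}{30}-O(r)\ge\frac{\log N}{40}.
$$
Let $t_1$ maximise $t^A\Delta(t)$ over $1\le t\le k$. Then
$$
\Delta(t_1)\ge\frac{\log N}{40},\qquad t_1\ge k(40M)^{-1/A}\ge\frac{C_2}{40}.
$$
Put $J_1=J\cdot J!$. For $t_1/(4J_1)\le t\le k$ we have $0\le\Delta(t)\le(4J_1)^A\Delta(t_1)$. So if $C_2$ is large, there is an integer $t$ between $t_1/(4J_1)$ and $t_1/(2J_1)$ with
\begin{align}
\label{eq:flat}
F(t+1)-F(t)\le\frac{\Delta(t_1)}{4J_1}.
\end{align}

It remains to remove the coefficients $j_i$. Let $S_j$ be the sum of $jX_i$ over the indices $i\le s$ with $j_i=j$, and put
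$$
S^+=\sum_{j>0}\frac{J!}{j}S_j,\qquad S^-=\sum_{j<0}\frac{J!}{|j|}S_j,
$$
so that
$$
S^+-S^-=J!\,(X_1+\dots+X_s).
$$
Let $\vec v=(v_1,\dots,v_s)$. Let $Z_1,\dots,Z_{J_1}$ be the sums of $Y_b$ over $J_1$ disjoint sets of $t$ blocks, none containing the first block, and let $Z=Z_1+\dots+Z_{J_1}$. Each of $S^+$ and $S^-$ is a sum of $J_1$ terms $S^{(1)},\dots,S^{(J_1)}$, where each term is zero or one of the $S_j$. Adding the rest of $Y_1$ shows that $H(S^{(l)}+Z_l)\le F(t+1)+\kappa$. Therefore, by~\eqref{eq:flat},
\begin{align*}
I(\vec v;S^\pm+Z)&\le\sum_{l\le J_1}H(S^{(l)}+Z_l)-H(Z_1,\dots,Z_{J_1}\mid\vec v)\\
&\le J_1(F(t+1)-F(t))+O(\kappa)\le\frac{\Delta(t_1)}{4}+O(\kappa).
\end{align*}
We also have
\begin{align*}
H(S^+-S^-)+H(Z\mid\vec v)&\le H(S^++Z,S^-+Z)\\
&\le2H(Z\mid\vec v)+I(\vec v;S^++Z)+I(\vec v;S^-+Z),
\end{align*}
and $H(Z\mid\vec v)\le F(J_1t)\le F(t_1)+\kappa$. Together these give
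$$
H(S^+-S^-)\le\log|G|-\frac{\Delta(t_1)}{2}+O(\kappa).
$$
Multiplication by $J!$ has a kernel of size at most $J!$ in the cyclic group $G$, and dropping the conditioning on the $j_i$ raises an entropy by at most $\kappa$. We conclude that
$$
\df(s\bX)\ge\frac{\log N}{80}-O(r).
$$
Since $r$ and $M$ are $o(\log N)$, this contradicts~\eqref{eq:upper}. Hence~\eqref{eq:assume} is false, and
$$
R(\cI,N)\gg\frac{N}{r_0}\gg NM^{-1-\eps}. \qquad\qed
$$

\end{document}
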